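\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Testing popularity with ties and capacities in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching is popular if it loses no head-to-head election in which the nodes vote on their partners. B\'erczi-Kov\'acs and Kosztol\'anyi showed that popularity can be tested in $\bigO(|E|)$ time in any graph, provided that preferences are strict and every node has one partner and one vote. They asked about weak preferences and $b$-matchings. We give a deterministic $\bigO(|E|)$ test that allows ties, arbitrary capacities and bounded integer voting weights, all at once and in non-bipartite graphs. If the matching is unpopular, the test returns one that beats it.

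The test rests on a general result. For integer edge weights between $0$ and $W$, one can decide in $\bigO(W|E|+W^2|V|)$ time whether a given matching has maximum weight, and produce either a heavier matching or an optimal dual solution.
\end{abstract}

\section{Introduction}

Popularity goes back to G\"ardenfors \cite{Gar75}. Every node of a graph $G=(V,E)$ has preferences over its neighbors, and likes any neighbor better than being unmatched. A matching $N$ \textbf{beats} a matching $M$ if more nodes prefer $N$ to $M$ than $M$ to $N$, and $M$ is \textbf{popular} if no matching beats it. Under strict preferences stable matchings are popular, so a bipartite instance always has a popular matching. Deciding existence becomes NP-complete once ties are allowed \cite{BIM10} or the graph is not bipartite \cite{FKPZ19,GMSZ21}.

This paper is about the testing problem, in which $M$ is given. For strict preferences it can be solved in $\bigO(|E|)$ time, by Huang and Kavitha \cite{HK13} in bipartite graphs and by B\'erczi-Kov\'acs and Kosztol\'anyi \cite{BK23} in general graphs. The latter paper closes by asking for similar results under weak preferences and for $b$-matchings. To our knowledge, the fastest test for a general graph with ties computes a maximum weight matching from scratch, which takes $|E|^{1+o(1)}$ time with the recent randomized matching algorithm of \cite{OAI26}. We show that linear time suffices for both extensions.

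\subsection*{Our contribution}
\begin{enumerate}
\item For integer weights in $[0,W]$, we test in $\bigO(W|E|+W^2|V|)$ time whether a given matching has maximum weight, and certify either answer (Theorem~\ref{thm:weight}).
\item We test the popularity of a matching in $\bigO(|E|)$ time under arbitrary preferences, including ties and partial orders. In the same time we can decide whether its unpopularity factor exceeds a fixed rational number (Theorem~\ref{thm:ties}).
\item We test the popularity of a $b$-matching in $\bigO(\Omega^2|E|)$ time, for preference lists with ties, arbitrary capacities and voting weights in $\{1,\dots,\Omega\}$ (Theorem~\ref{thm:cap}). This is optimal for every fixed $\Omega$.
\end{enumerate}
We do not obtain linear time for unbounded voting weights. Such a test would detect negative cycles in directed graphs in linear time (Proposition~\ref{prop:hard}).

Section~\ref{sec:prev} reviews earlier tests and the tools that we use. Section~\ref{sec:weight} presents the test for maximum weight, and Section~\ref{sec:pop} applies it to popularity.

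\section{Previous results}\label{sec:prev}

\subsubsection*{Notation}
We write $n=|V|$ and $m=|E|$. The input graph has no isolated nodes, and running times refer to the word RAM. A matching is \textbf{near-perfect} if it misses exactly one node, which we call its \textbf{hole}. A graph is \textbf{factor-critical} if every node is the hole of a near-perfect matching. For a node set $X$, let $\vol(X)$ be the sum of its degrees. Symmetric difference is denoted by $\sd$.

\subsection{Tests based on weighted matchings}

Bir\'o, Irving and Manlove \cite{BIM10} reduced popularity testing, ties included, to weighted matching with constant weights. Huang and Kavitha \cite{HK12} and Pettie \cite{Pet12} reduced maximum weight matching with integer weights up to $W$ to $W$ maximum cardinality matching problems. Together with \cite{OAI26}, this gives the almost-linear bound above. Ruangwises and Itoh \cite{RI} compare the unpopularity factor with a given threshold in $\bigO(m\sqrt n\log n)$ time, also for polynomially bounded voting weights. Weighted voters are studied further by Heeger and Cseh \cite{HC}.

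For capacities we follow the definition of Brandl and Kavitha \cite{BrK}, who gave a sufficient condition for popularity in terms of weighted matchings. Kir\'aly and M\'esz\'aros-Karkus \cite{KM20} gave a polynomial test for bipartite graphs.

The linear tests for strict preferences use that an alternating path joining two blocking edges already refutes popularity, once the edges rejected by both ends are deleted. A single unweighted search can look for such a path. With ties an edge may gain or lose just one vote, and gains and losses may alternate along a path of any length. We therefore keep the weights.

\subsection{Edmonds' search and set union on a tree}\label{sec:tools}

Let a graph $H$, possibly with parallel edges, be given with a near-perfect matching whose hole is $\rho$. A node is \textbf{outer} if an even alternating path leads to it from $\rho$. It is \textbf{inner} if it is not outer but has an outer neighbor. Outer and inner nodes are called \textbf{reached}.

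A \textbf{blossom} is either a single node, which is its own \textbf{tip}, or an odd cycle $B_0,\dots,B_{2l}$ of disjoint blossoms. In the second case the tips of $B_{2i-1}$ and $B_{2i}$ are matched for $1\le i\le l$, the other consecutive blossoms are joined by non-matching edges, and the tip is that of $B_0$. Edmonds' search \cite{Edm65} partitions the outer nodes into maximal blossoms. No edge joins two of these, and every inner node is matched to the tip of one of them. The search records the nested blossoms, and from them an even alternating path to any outer node can be read off in linear time.

\begin{theorem}[Gabow and Tarjan \cite{GT85}]\label{thm:GT}
\begin{enumerate}[a)]
\item On a rooted tree with $k$ nodes, any $q$ operations of the kinds ``mark a non-root node'' and ``find the nearest unmarked ancestor of a node'' take $\bigO(k+q)$ time. Here a node counts as its own ancestor.
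\item Edmonds' search reads only the edges at outer nodes and the matching edges at reached nodes, and runs in time linear in their number.
\end{enumerate}
\end{theorem}

The lookup tables behind this theorem are computed once and shared by all calls.

\section{Testing maximum weight}\label{sec:weight}

\begin{theorem}\label{thm:weight}
Let $G_0$ be a graph with $n$ nodes, $m$ edges and integer edge weights $w$ in $[0,W]$, where $W\ge1$, and let $M_0$ be a matching. In $\bigO(Wm+W^2n)$ time a deterministic algorithm either finds a heavier matching, or concludes that $M_0$ has maximum weight and outputs an optimal dual solution.
\end{theorem}

The algorithm starts with weight $0$ on all edges outside the matching and raises these weights one unit at a time. It maintains an integer label in $[0,W]$ on each node, and labels only decrease. As in label-correcting shortest path algorithms, we charge the work to these decreases. The main point is that a raise can be handled by searching only the nodes whose label drops, provided that we first move the hole of the matching to an end of the raised edge. We move the hole along a precomputed tree. The same tree lets us avoid a general union--find structure.

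\subsection{Levels and classes}

We enlarge $G_0$ and $M_0$ to a graph $G=(V,E)$ and a matching $M$ in three steps.
\begin{enumerate}
\item Match every node missed by $M_0$ to a new pendant node.
\item Add a matching edge $g_1g_2$, and join both $g_1$ and $g_2$ to all earlier nodes.
\item Add a node $r$ joined to all other nodes.
\end{enumerate}
All new edges have weight $0$. The matching $M$ is near-perfect with hole $r$, and we write $v'$ for the partner of $v$ in $M$. The graph $G$ is factor-critical, because $M-vv'+rv'$ has hole $v$.

The \textbf{current weights} $c$ are integers with $0\le c\le w$ and $c=w$ on $M$. Let $f(v)$ be the largest $c$-weight of a near-perfect matching with hole $v$. A near-perfect matching is \textbf{optimal} if it attains $f$ at its hole. Define the \textbf{label} of a node and the \textbf{level} of an edge by
\[
d(v)=w(M)-f(v),\qquad t(uv)=d(u)+d(v)-c(uv).
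\]

\begin{lemma}\label{lem:range}
$M$ is optimal if and only if $M_0$ has maximum $c$-weight in $G_0$. In this case all labels lie in $[0,W]$ and all levels lie in $[-W,2W]$.
\end{lemma}
\begin{proof}
Suppose that $M_0$ does not have maximum weight. Then the perfect matching obtained in step~1 is improved by switching along a single alternating cycle or path. A switch along a path uncovers two nodes, which we can match to $g_1$ and $g_2$. So $M$ is not optimal.

Suppose that $M_0$ has maximum weight. Deleting the new edges from a matching of $G$ does not change its weight, so $M$ is optimal and $d\ge0$. The matching $M-vv'+rv'$ shows that $d(v)\le W$.
\end{proof}

From now on $M$ is assumed to be optimal. For an integer $\sigma$, a \textbf{$\sigma$-class} is the node set of a component of the graph formed by $V$ and the edges of level at most $\sigma$. The $(-W-1)$-classes are single nodes, and $V$ is the only $2W$-class. A \textbf{filling} of a $\sigma$-class $C$ is a matching inside $C$ such that, for every $\tau\le\sigma$ and every $\tau$-class $D\subseteq C$, it has $(|D|-1)/2$ edges of level at most $\tau$ inside $D$. Thus a filling misses one node of $C$, which we again call its hole. All fillings of $C$ have the same number of edges of each level.

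The next lemma is a form of the known description of canonical dual solutions; see Seb\H{o} \cite{Seb90} for $T$-joins and Cygan, Gabow and Sankowski \cite{CGS} for matchings. We prove the form that we need.

\begin{lemma}\label{lem:structure}
The edges of an optimal matching inside any class form a filling of that class.
\end{lemma}
\begin{proof}
A near-perfect matching $N$ with hole $v$ has level sum
\[
t(N)=\sum_{u\in V}d(u)-w(M)+\bigl(f(v)-c(N)\bigr).
\]
Hence the optimal matchings are exactly the near-perfect matchings of minimum level sum.

We use induction on $\sigma$, the statement being trivial when all classes are single nodes. Assume it for $\sigma-1$. Then every node of a $(\sigma-1)$-class is the hole of a filling of that class. Contract these classes and delete loops to get a graph $H$, all of whose edges have level at least $\sigma$. Every near-perfect matching of $H$ extends by fillings to one of $G$, and this adds a constant to its level sum. So an optimal matching induces a near-perfect matching of $H$ with minimum level sum. Call such matchings of $H$ \emph{cheapest}. Every node of $H$ is the hole of a cheapest matching. Let $K$ be a component formed by the edges of level $\sigma$ in $H$. We must show that every cheapest matching $N$ covers all but one node of $K$ by edges of level $\sigma$.

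First let the hole $u$ of $N$ lie in $K$, and let $uv$ be an edge of level $\sigma$. Take a cheapest $N_1$ with hole $v$, and let $P$ be the $u$--$v$ path in $N\sd N_1$. Switching both matchings along $P$ preserves their total level sum, so $N\sd P$ is cheapest. Let $Z$ be the odd cycle $P+uv$, and let $a_z$ be the level sum of the perfect matching of $Z-z$. Then $a_z\ge a_u=a_v$ for all $z\in Z$. Every edge $yz$ of $Z$ satisfies $a_y+a_z+t(yz)=t(Z)$, so $t(yz)\le t(uv)=\sigma$. Thus we can move the hole from $u$ to $v$ by changing only edges of level $\sigma$. By repeating this we can move it to any node of $K$. Therefore $N$ covers $K-u$ by edges of level $\sigma$.

Now let the hole $s$ of $N$ lie outside $K$. Take a cheapest $N_1$ with its hole in $K$. Follow the path of $N\sd N_1$ from $s$ to its first node $z$ in $K$, and call this segment $P$. No edge of $N_1$ leaves $K$, so $P$ ends with an edge of $N$. By the previous paragraph we can change $N_1$ inside $K$ to get a cheapest $N_2$ with hole $z$. Then $P$ is a component of $N\sd N_2$, so $N\sd P$ is cheapest. It has hole $z$ and agrees with $N$ inside $K$, so the previous paragraph applies to it.
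\end{proof}

The \textbf{base} of a class is the hole of the filling induced by $M$. The \textbf{blocks} of a $\sigma$-class $B$ are the $(\sigma-1)$-classes inside it. Let $H(B)$ be the graph whose nodes are the blocks and whose edges are the edges of level $\sigma$ between different blocks. The following facts are immediate from Lemma~\ref{lem:structure} and the definition of a filling.

\begin{enumerate}[(F1)]
\item The optimal matchings are exactly the fillings of $V$. Every node of a class is the hole of a filling of that class.
\item An optimal matching has at most one edge leaving a given class, and none if its hole lies in the class.
\item \emph{Exchange.} In an optimal matching, the filling of a class $C$ may be replaced by any filling with the same hole. If the hole of the matching lies in $C$, it may be replaced by any filling of $C$. The result is optimal.
\item The fillings of $B$ are exactly the matchings made of a near-perfect matching of $H(B)$ and a filling of each block. In particular $H(B)$ is factor-critical.
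\end{enumerate}

\subsection{A tree of short paths}

An even $M$-alternating path $P$ starting at $r$ is \textbf{short} if $M\sd P$ is optimal.

\begin{lemma}\label{lem:short}
Let a short path $P$ end in a class $C$ with base $b$. Then $P$ meets $C$ in a final segment that starts at $b$, and the initial segment of $P$ up to $b$ is short.
\end{lemma}
\begin{proof}
By (F2), no edge of $M\sd P$ leaves $C$. So $P$ can cross the boundary of $C$ only along $b'b$, and it cannot cross at all if $b=r$. Switching $M$ along the initial segment gives the same matching as exchanging the filling of $M$ on $C$ into $M\sd P$.
\end{proof}

Initial segments of short paths need not be short in general, so there is no ordinary shortest path tree. We build a substitute from alternating ear decompositions, which go back to Lov\'asz \cite{Lov72}.

\begin{lemma}\label{lem:ears}
Let $H$ be a factor-critical graph with a near-perfect matching whose hole is $\rho$, and let $\bar v$ denote the partner of $v$. In linear time we can choose, for every $v\ne\rho$, a non-matching edge from $\bar v$ to a node $p(v)$, so that every walk $v,\bar v,p(v),\overline{p(v)},p(p(v)),\dots$ is a path ending at $\rho$.
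\end{lemma}
\begin{proof}
We grow a set $S$ from $\{\rho\}$ by adding ears. An ear is a walk $u_0u_1\dots u_{2k+1}$ whose ends lie in $S$, whose other nodes are distinct and outside $S$, and whose edges $u_{2i-1}u_{2i}$ are matching edges. For such an ear put $p(u_{2i})=u_{2i-2}$ and $p(u_{2i-1})=u_{2i+1}$ for $1\le i\le k$. The walk from a new node runs along the ear to one of its ends and then stays in the old set $S$. By induction it is a path ending at $\rho$.

To find the ears, run Edmonds' search, which makes all of $H$ one blossom. In a blossom $B=(B_0,\dots,B_{2l})$, define the \emph{standard path} from the tip to a node $z\in B_j$ recursively. It goes around the cycle from $B_0$ to $B_j$ in the direction that takes an even number of steps, and crosses each $B_i$ on its way along a standard path or the reverse of one.

We now describe how to absorb into $S$ a blossom $B$ for which $S\cap B$ is the node set of a standard path. First absorb, recursively, the $B_i$ met by this path. The remaining $B_i$ form an arc of the cycle and are matched in pairs. If this arc is nonempty, then its edges, the two cycle edges at its ends and standard paths through its members form an ear. Add this ear, and absorb the members of the arc recursively. We begin with $B=H$ and the trivial path.

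In each blossom only one standard path is ever expanded. To locate the $B_j$ containing $z$, we climb from $z$ in the tree of nested blossoms. Every blossom passed in this climb is then expanded for the same $z$, so it is passed only once. The total time is therefore linear.
\end{proof}

\begin{lemma}\label{lem:tree}
In $\bigO(m+Wn)$ time we can construct a tree $T$ on the node set $V$, rooted at $r$, together with a path $Q(v)$ of $G$ from the parent of $v$ to $v$, for every $v\neq r$. The paths $Q(v)$ end with the edge $v'v$ and have total length $\bigO(Wn)$. Moreover, let $P(v)$ be the concatenation of the paths $Q$ along $T$ from $r$ to $v$. Then
\begin{enumerate}[a)]
\item $P(v)$ is a short path;
\item every short initial segment of $P(v)$ equals $P(u)$ for an ancestor $u$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sort the edges into buckets by level. The classes and the graphs $H(B)$ can then be computed in $\bigO(n)$ time per level, plus $\bigO(m)$ in total. For increasing $\sigma$ we give each $\sigma$-class a tree rooted at its base. We maintain that the concatenated path from the base to any node stays in the class, and that switching $M$ along it gives a filling.

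For a class $B$, apply Lemma~\ref{lem:ears} to $H(B)$ and the matching induced by $M$. Let $D$ be a block that does not contain the base of $B$, and let $v$ be its base. Its partner $\bar D$ has base $v'$. Let $uz$ be the edge chosen for $D$, where $z\in\bar D$ and $u\in p(D)$. Make $u$ the parent of $v$. Let $Q(v)$ consist of $uz$, the reverse of the path from $v'$ to $z$ given by the tree of $\bar D$, and $v'v$.

Each concatenated path now visits the blocks of an alternating path of $H(B)$ once each, and switching along it gives a filling by (F4). Different blocks have different partners, so the new paths have total length $\bigO(n)$ per level. For $B=V$ we obtain a).

If an even initial segment ends at an interior node of $Q(v)$, then the switched matching has its hole in $\bar D$ and contains the edge $uz$ leaving $\bar D$. By (F2) it is not optimal. This proves b).
\end{proof}

\subsection{Raising one edge}

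To \textbf{raise} an edge $e=xy\notin M$ is to increase $c(e)$ by one. Let $X$ be the set of holes of the optimal matchings that contain $e$ before the raise. Clearly $x,y\notin X$. As the weights are integers, the raise decreases $d$ by one on $X$ and changes no other label. So $M$ stays optimal if and only if $r\notin X$. No level increases, and hence classes can only merge.

\begin{lemma}\label{lem:change}
Suppose that $r\notin X$.
\begin{enumerate}[a)]
\item Before the raise, a class that does not contain $x$ is contained in $X$ or disjoint from $X$. A class that contains $x$ has its base outside $X$.
\item After the raise, a $\sigma$-class that does not contain $x$ is either contained in $X$, or is disjoint from $X$ and was already a $\sigma$-class.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $x\notin C$. If an optimal matching contains $e$ and has its hole in $C$, then an exchange moves the hole to any node of $C$ and keeps $e$. Now let $x\in C$, and suppose that the base $b$ of $C$ is in $X$. By (F2), an optimal matching with hole $b$ that contains $e$ has $e$ in its filling of $C$. Exchanging this filling into $M$ shows that $r\in X$, a contradiction.

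b) After the raise, $v\notin X$ if and only if some optimal matching with hole $v$ avoids $e$. If $x\notin C$, an exchange shows that this holds for all nodes of $C$ or for none. If it holds for all, then no level inside $C$ has changed, so $C$ was already a class.
\end{proof}

We compute $X$ one level at a time. Let $N$ be an optimal matching with hole $x$, and let $C_\sigma$ be the $\sigma$-class of $x$, both taken before the raise. Call an edge of $H(C_\sigma)$ at the block $C_{\sigma-1}$ \textbf{special} if it is $e$, or if its end in $C_{\sigma-1}$ belongs to $X$. Obtain $H_\sigma$ from $H(C_\sigma)$ by deleting the other edges at this block. Then $N$ induces a near-perfect matching of $H_\sigma$ with hole $C_{\sigma-1}$.

\begin{lemma}\label{lem:shell}
The set $X\cap(C_\sigma\setminus C_{\sigma-1})$ is the union of the outer blocks of $H_\sigma$ other than $C_{\sigma-1}$.
\end{lemma}
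\begin{proof}
For every $\tau$, a node $v\in C_\tau$ lies in $X$ if and only if some filling of $C_\tau$ with hole $v$ contains $e$. One direction follows from (F2), and the other from an exchange into $N$.

Let $v$ lie in a block $D\ne C_{\sigma-1}$ of $C_\sigma$. By (F4), a filling of $C_\sigma$ with hole $v$ consists of a near-perfect matching of $H(C_\sigma)$ with hole $D$ and of fillings of the blocks. Let $g$ be its edge leaving $C_{\sigma-1}$. The filling contains $e$ exactly if $g=e$ or $e$ lies in its filling of $C_{\sigma-1}$. By the first paragraph, the fillings of the blocks can be chosen to achieve this exactly if $g$ is special. So $v\in X$ if and only if $H_\sigma$ has a near-perfect matching with hole $D$, that is, if and only if $D$ is outer.
\end{proof}

In particular, $X$ is empty if and only if $y\in C_{t(e)-1}$. In that case the raise changes no class.

\subsection{The algorithm}

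Start with $c=0$ outside $M$. Then $M$ is optimal, $d(r)=0$, and $d(v)=w(vv')$ for $v\ne r$. While some edge has $c(e)<w(e)$, perform the following \textbf{round}.

\begin{enumerate}
\item Construct $T$ by Lemma~\ref{lem:tree}. It stays fixed during the round.
\item Traverse $T$ in depth-first order. At the current node $x$, keep $P(x)$ in an array, together with the position of each of its nodes, and keep the matching $N=M\sd P(x)$.
\item On arriving at $x$, consider the edges $e=xy$ one by one. If $c(e)<w(e)$ and the level of $e$ has not yet changed in this round, compute the set $X$ for $e$. If $r\in X$, stop. Otherwise raise $e$ and update the labels.
\end{enumerate}

Suppose that the algorithm does not stop in a round. Then every edge with $c(e)<w(e)$ at the start of that round has a smaller level at its end. By Lemma~\ref{lem:range} there are $\bigO(W)$ rounds.

Call a node \textbf{fresh} if its label has not changed in the current round. Both ends of an edge treated in step~3 are fresh. For a node $u$, let $\up_\sigma(u)$ be its nearest ancestor $b$ in $T$, possibly $u$ itself, such that $b=r$ or the current level of $bb'$ exceeds $\sigma$.

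\begin{lemma}\label{lem:up}
If $u$ is fresh, then $P(u)$ is short for the current weights. Moreover $\up_\sigma(u)$ is fresh and is the base of the current $\sigma$-class of $u$.
\end{lemma}
\begin{proof}
Weights only increase, and $f(u)$ has not changed. So $M\sd P(u)$ is still optimal, and $P(u)$ contains no edge raised in this round. Let $C$ be the $\sigma$-class of $u$, with base $b$. By Lemma~\ref{lem:short}, the initial segment of $P(u)$ up to $b$ is short. It contains no raised edge, and $f(b)$ cannot have decreased. Hence $b$ is fresh, and the segment was already short at the start of the round. By Lemma~\ref{lem:tree}~b), $b$ is an ancestor of $u$.

Every later node of the tree path from $b$ to $u$ lies in $C$ together with its $M$-edge, which therefore has level at most $\sigma$. On the other hand, either $b=r$ or $bb'$ leaves $C$. So $\up_\sigma(u)=b$.
\end{proof}

In particular $N$ is optimal whenever step~3 computes a set $X$, so Lemma~\ref{lem:shell} applies. A \textbf{query} asks for the base of the $\sigma$-class of a given node. We name classes by their bases.

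\begin{lemma}\label{lem:query}
Queries can be answered in amortized constant time. This costs an additional $\bigO(Wn)$ per round and $\bigO(\vol(X)+W|X|)$ per raise.
\end{lemma}
\begin{proof}
For each $\sigma\in[-W-1,2W]$ keep a copy of $T$ with the structure of Theorem~\ref{thm:GT}~a). To evaluate $\up_\sigma(u)$, find the nearest unmarked ancestor $b$ of $u$. If $b\ne r$ and $t(bb')\le\sigma$, mark $b$ and repeat. Levels never increase, so the marks stay correct. A round creates $\bigO(Wn)$ marks.

For each $\sigma$, every node $v$ points to a record of one of two kinds.
\begin{itemize}
\item An \emph{open} record holds a node $a$ such that $\up_\sigma(a)$ is fresh and is the base of the $\sigma$-class of $v$.
\item A \emph{closed} record is shared by exactly the nodes of one $\sigma$-class, none of which is fresh, and holds the base of that class.
\end{itemize}
Either kind answers a query. At the start of a round, $v$ gets an open record holding $v$ itself, which is correct by Lemma~\ref{lem:up}.

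After a raise with $X\ne\emptyset$, update the records for each $\sigma$ as follows, using the new levels. Find the components formed on $X$ by the edges of level at most $\sigma$. A component with no such edge to $V\setminus X$ is a class, and gets a new closed record. The other components lie in the class of $x$ by Lemma~\ref{lem:change}~b), and their nodes get an open record holding $x$. Finally, suppose that a node outside $X$ has a closed record and is joined to $X$ by an edge of level exactly $\sigma$. This node also lies in the class of $x$, and we turn its record into an open record holding $x$.

The records holding $x$ are correct by Lemma~\ref{lem:up}. It remains to check the unchanged record of a node $v\notin X$. Suppose first that it is open and holds $a$, and let $b$ be the old value of $\up_\sigma(a)$. By Lemma~\ref{lem:change}~a) we have $b\notin X$, so $b$ is still fresh. The new value of $\up_\sigma(a)$ equals the new value of $\up_\sigma(b)$, which is correct by Lemma~\ref{lem:up}.

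Suppose next that the record is closed and belongs to the old class $D$. Then $x,y\notin D$, since both are fresh, and $D\cap X=\emptyset$ by Lemma~\ref{lem:change}~a). If $D$ were no longer a class, some edge leaving $D$ would have dropped to level at most $\sigma$. This edge is not $e$, so it joins $D$ to $X$ and has dropped by exactly one. The record would then have been changed. So $D$ is still a class.

For the time bound, sort the edges at $X$ into buckets by level. Obtain the components for $\sigma$ from those for $\sigma-1$ by a graph search on the edges of level $\sigma$. This takes $\bigO(|X|)$ time per level and constant time per edge.
\end{proof}

\begin{lemma}\label{lem:local}
The set $X$ in step~3 can be computed with $\bigO(1+\vol(X)+W|X|)$ queries and other operations if $r\notin X$, and with $\bigO(m+Wn)$ if $r\in X$.
\end{lemma}
\begin{proof}
Two queries decide whether $X$ is empty. If it is not, run Edmonds' search on $H_\sigma$ for $\sigma=t(e),\dots,2W$, without building these graphs in advance. When a block other than $C_{\sigma-1}$ becomes outer, list its nodes by a graph search along edges of level less than $\sigma$. Add them to $X$, and put their edges into buckets by level. The buckets supply the special edges for later searches, so the block $C_{\sigma-1}$ is never scanned. A query identifies the block at the other end of an edge. By Theorem~\ref{thm:GT}~b), all this takes $\bigO(\vol(X)+W)$ operations, provided that we can find the $N$-edge leaving each reached block.

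If the base $b$ of a block is not on $P(x)$, then (F2) shows that $P(x)$ avoids the block, and the required edge is $bb'$. The remaining blocks of $C_\sigma$ form an alternating path $D_0,D_1,\dots,D_{2k}=C_{\sigma-1}$ in $H(C_\sigma)$, which $P(x)$ visits in this order. Here $D_0$ contains the base of $C_\sigma$. The edges $D_{2i}D_{2i+1}$ belong to $N$, and the edges $D_{2i+1}D_{2i+2}$ belong to $M$. The path $P(x)$ enters each even-indexed block at its base.

We discover these blocks by walking backwards along $P(x)$ from $D_{2k}$, only as far as the search requires. We skip an even-indexed block by jumping to its base, and cross an odd-indexed block node by node. Over all $\sigma$ this takes $\bigO(n+W)$ operations, which suffices if $r\in X$.

Let $r\notin X$. We show that every odd-indexed block crossed by the walk lies in $X$, so that the walk takes $\bigO(|X|+W)$ operations. Suppose that some $D_{2i+1}$ is inner at the end of the search. Then $D_{2i}$ is the tip of a maximal blossom. Follow the alternating path $D_{2i},D_{2i-1},\dots,D_0$. It can leave a maximal blossom only along a non-matching edge to an inner block, after which it enters another maximal blossom at the tip. Hence $D_0$ is outer. This puts the base of $C_\sigma$ in $X$, contrary to Lemma~\ref{lem:change}~a).

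So every reached block $D_{2i+1}$ is outer. If $2i+2<2k$, then its neighbor $D_{2i+2}$ is reached, and so is the partner $D_{2i+3}$ of that neighbor. By induction, all odd-indexed blocks after the first reached one are outer, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Constructing and traversing $T$ and initializing the queries take $\bigO(m+Wn)$ time per round. Every node belongs to at most $W$ of the sets $X$ of completed raises, by Lemma~\ref{lem:range}. There are $\bigO(W)$ rounds with $\bigO(m)$ raises each. By Lemmas~\ref{lem:query} and~\ref{lem:local}, the total time is $\bigO(Wm+W^2n)$.

If the algorithm reaches $c=w$, then $M_0$ has maximum weight by Lemma~\ref{lem:range}. The dual solution is given in Section~\ref{sec:dual}.

Otherwise it stops with $r\in X$. Then some optimal matching $N_1$ with hole $r$ contains $e$. Since $c(e)<w(e)$, we have $w(N_1)>c(N_1)=w(M)$. Deleting the new edges from $N_1$ gives a heavier matching of $G_0$.

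To construct $N_1$, follow the proof of Lemma~\ref{lem:shell} downwards, starting with the hole $r$. In the graph $H_\sigma$ where the current hole was found, switch along an even alternating path to its block. Fill the blocks other than $C_{\sigma-1}$. If the special edge used is not $e$, continue in $C_{\sigma-1}$ with the end of that edge as the hole. If it is $e$, fill $C_{\sigma-1}$ as in $N$. A filling of a block $D$ with a prescribed hole can be read off in $\bigO(|D|)$ time from a tree rebuilt for the current weights, by Lemmas~\ref{lem:short} and~\ref{lem:tree}. These blocks are disjoint, so the construction takes $\bigO(m+Wn)$ time.
\end{proof}

\subsection{Dual witness}\label{sec:dual}

Suppose that $c=w$, and let $R_\sigma$ be the $\sigma$-class of $r$. For the nodes $v$ of $G_0$ and the sets $C$ with $|C|\ge3$ and $r\notin C$, define
\[
\pi_v=d(v)-\tfrac12\,\bigl|\{\sigma\ge0: v\notin R_\sigma\}\bigr|,
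\qquad
z_C=\bigl|\{\sigma: C\text{ is a $\sigma$-class}\}\bigr|.
\]
These values can be computed in $\bigO(m+Wn)$ time. Since $t(rv)=d(v)$, we have $\pi_v\ge d(v)/2\ge0$. The nodes missed by $M_0$ have label $0$, and hence $\pi_v=0$. The nodes outside $G_0$ are singleton classes for $\sigma<0$ and lie in $R_\sigma$ for $\sigma\ge0$. So each $C$ with $z_C>0$ is an odd set of $G_0$ that spans $(|C|-1)/2$ edges of $M_0$.

Let $uv$ be an edge of $G_0$ of level $\tau$. Consider the contribution of each $\sigma$ to
\[
\pi_u+\pi_v+\sum_{C\ni u,v}z_C-d(u)-d(v).
\]
For $\sigma\ge\tau$ it is $1$ if $\sigma<0$ and $0$ if $\sigma\ge0$. For $\sigma<\tau$ it is at least $0$ if $\sigma<0$ and at least $-1$ if $\sigma\ge0$. If $uv\in M$, both bounds are attained, because then $u$ and $v$ lie in different classes and no edge of $M$ leaves $R_\sigma$. The contributions therefore add up to at least $-\tau$, and we get
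\[
\pi_u+\pi_v+\sum_{C\ni u,v}z_C\ge w(uv),
\]
with equality on $M_0$. By complementary slackness, $(\pi,z)$ is an optimal solution to the dual of Edmonds' linear program for maximum weight matching.

\section{Testing popularity}\label{sec:pop}

In this section $G$ and $M$ denote the given instance and matching. Every node $v$ has a voting weight $\omega_v\in\{1,\dots,\Omega\}$.

\subsection{Ties and general preferences}

Here we only need to know whether a matched node finds each neighbor better than its partner in $M$, worse, or neither. No transitivity is assumed. Let $\phi(N,M)$ be the total weight of the nodes that prefer $N$ to $M$.

\begin{theorem}\label{thm:ties}
Let $p$ and $q$ be positive integers, and let $W=2\Omega(p+q)$. In $\bigO(Wm+W^2n)$ time we can find a matching $N$ with $q\,\phi(N,M)>p\,\phi(M,N)$, or conclude that there is none.
\end{theorem}
\begin{proof}
We use the standard encoding of votes as weights \cite{BIM10,RI}. The weight of an edge is the sum of the contributions of its two ends. A node $v$ missed by $M$ contributes $q\omega_v$. A matched node $v$ contributes $(p+q)\omega_v$ if the edge is better for it than its edge in $M$, contributes $0$ if the edge is worse, and contributes $p\omega_v$ otherwise. Then $w(N)-w(M)=q\,\phi(N,M)-p\,\phi(M,N)$ for every matching $N$, and Theorem~\ref{thm:weight} applies.
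\end{proof}

The case $p=q=\Omega=1$ is an $\bigO(m)$ test for popularity. In this case, subtracting $1$ from $\pi_v$ at the matched nodes turns the solution of Section~\ref{sec:dual} into a dual witness for the linear program used in \cite{BK23}. For fixed $p/q\ge1$, the theorem tests whether the unpopularity factor of $M$ is at most $p/q$.

\subsection{Capacities}

Now every node $v$ has a capacity $b(v)$, and a \textbf{$b$-matching} is an edge set with at most $b(v)$ edges at each $v$. Every node lists its edges in groups of tied edges. We number these groups $1,2,\dots$ from the best one, and call the number of the group the \textbf{rank} of its edges.

To compare a $b$-matching $N$ with $M$, call the edges of $N\setminus M$ \textbf{gained} and those of $M\setminus N$ \textbf{lost}. A \textbf{pairing} chooses at every node some disjoint pairs, each made of a gained and a lost edge at that node. It is \textbf{complete} if no node has both an unpaired gained edge and an unpaired lost edge. A pair at $v$ has value $\omega_v$, $0$ or $-\omega_v$, according as its gained edge is better than, tied with or worse than its lost edge. An unpaired gained edge at $v$ has value $\omega_v$, and an unpaired lost edge at $v$ has value $-\omega_v$. We say that $N$ \textbf{beats} $M$ if some complete pairing has positive total value, and that $M$ is \textbf{popular} if no $b$-matching beats it. For strict preferences and equal weights this is the definition of \cite{BrK}.

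We define three auxiliary graphs $G^*_1,G^*_2,G^*_3$ with a common matching $M^*$. Each edge has a \textbf{gain} $\gamma$, which is $0$ unless stated otherwise.

\begin{enumerate}
\item For every edge $e=uv$ of $G$, take two \textbf{ports} $e_u$ and $e_v$, joined by an edge of $M^*$.
\item For every node $v$ and every rank $i$ at $v$, take two \textbf{links}. A link is an edge of $M^*$ with a designated tail and head. Join both heads of rank $i$ to both tails of rank $i+1$.
\item If $e\in M$ has rank $j$ at $v$, join $e_v$ to the heads of rank $j$ at $v$.
\item If $e\notin M$ has rank $i$ at $v$, join $e_v$ to the tails of rank $i$ at $v$. Also join it to the tails of rank $i+1$ with gain $\omega_v$, if they exist, and to the tails of rank $1$ with gain $-\omega_v$, if $i>1$.
\item Add \textbf{terminals}, which are missed by $M^*$. A \emph{gaining} terminal at $v$ is joined with gain $\omega_v$ to all ports $e_v$ with $e\notin M$. A \emph{losing} terminal at $v$ is joined with gain $-\omega_v$ to all ports $e_v$ with $e\in M$. Let $s_v$ be the capacity of $v$ left unused by $M$. In $G^*_1$, give $v$ exactly $\min(2,s_v)$ gaining terminals. In $G^*_2$, give it two losing terminals. In $G^*_3$, give it a single terminal, which is losing and, if $s_v\ge1$, also gaining.
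\end{enumerate}

The weight of an edge is its gain plus $4\Omega$ for each end that is not a terminal. The graphs have size $\bigO(m)$, and the weights lie in $[0,9\Omega]$. Using two copies of each link is similar to the sparse substitutes of Gabow \cite{Gab83}. The three choices of terminals serve to enforce completeness.

\begin{theorem}\label{thm:cap}
The $b$-matching $M$ is popular if and only if $M^*$ has maximum weight in each of $G^*_1$, $G^*_2$ and $G^*_3$. In $\bigO(\Omega^2m)$ time we can find a $b$-matching that beats $M$, or conclude that $M$ is popular.
\end{theorem}
\begin{proof}
We start with two observations. First, let $Z$ be a component of the symmetric difference of $M^*$ with another matching. Switching along $Z$ changes the weight by $\gamma(Z)$, minus $4\Omega$ for each end of $Z$ that is not a terminal.

Second, consider an alternating path between two ports whose interior consists of links at $v$. We call it a \emph{passage}. Read in a suitable direction, it starts at a port $e_v$ with $e\notin M$, crosses links of consecutive ranks from tail to head, and ends at a port $g_v$ with $g\in M$. By steps 3 and 4, the largest gain of a passage from $e_v$ to $g_v$ equals the value of the pair $(e,g)$ at $v$.

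Suppose that $N$ beats $M$, and take a complete pairing of positive value. Its pairs split $M\sd N$ into trails, each of which is closed or has two unpaired ends. Choose a trail of positive value. Replace each of its edges by the corresponding edge between ports, each pair by a passage of largest gain, and each end by an edge to a terminal.

If the trail is closed, or its ends lie at different nodes, we use $G^*_3$. If both ends lie at the same node, then by completeness both are gained or both are lost, and we use the two terminals there in $G^*_1$ or $G^*_2$. There are enough gaining terminals, because a complete pairing leaves at most $s_v$ gained edges unpaired at $v$.

We obtain an alternating walk of positive gain in which only links can be repeated. For the moment, identify the two links of each rank. If a link is traversed twice in the same direction, split the walk there into a closed alternating walk and a shorter walk. The latter is closed or has the original ends. One of the two has positive gain, and we keep that one. Eventually every link is traversed at most once in each direction, and we assign its two copies to the two directions. The result is an alternating cycle, or an alternating path between two terminals, of positive gain. So $M^*$ does not have maximum weight.

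Conversely, suppose that one of the three graphs has a heavier matching. Take a component $Z$ of its symmetric difference with $M^*$ whose weight change $\delta$ is positive. A component without ports is a path of gain $0$, so $Z$ contains ports. Its edges between ports give a trail $e_1,\dots,e_k$ in $G$, whose edges lie alternately in and outside $M$. Consecutive edges are joined by passages, and we pair them. Each pair has value at least the gain of its passage.

If $Z$ is a cycle or both of its ends are terminals, let $N=M\sd\{e_1,\dots,e_k\}$. By the choice of terminals, $N$ is a $b$-matching and the pairing is complete. Its value is at least $\delta$, so $N$ beats $M$.

Otherwise call an end of $Z$ \emph{bad} if it is not a terminal. The part of $Z$ beyond the last port at a bad end has gain at most $\Omega$. So this end contributes at most $-3\Omega$ to $\delta$, and in particular $k\ge2$. If the last edge of the trail at a bad end is in $M$, leave it unpaired there. If it is not in $M$, remove it from the trail and leave the preceding edge, which is in $M$, unpaired. In both cases we replace a contribution of at most $-2\Omega$ by a value of at least $-\Omega$.

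Switch $M$ along the resulting trail to get $N$. An unpaired gained edge can occur only at the end that came from a terminal, so $N$ is a $b$-matching. The pairing has value at least $\delta+\Omega$. If it is not complete, its two unpaired ends are a gained and a lost edge at the same node. Pairing them costs at most $\Omega$. Hence $N$ beats $M$.

This conversion takes linear time, so the time bound follows from Theorem~\ref{thm:weight}.
\end{proof}

\subsection{Unbounded voting weights}

\begin{prop}\label{prop:hard}
Detecting a negative cycle in a directed graph with integer costs reduces in linear time to testing popularity with voting weights. This holds even for bipartite graphs, strict preferences and unit capacities.
\end{prop}
\begin{proof}
Let the directed graph have $n$ nodes and costs $\kappa$ of absolute value at most $L$, where $L\ge1$. Put $K=(n+2)L$. For every node $u$ take a matching edge $u^-u^+$. For every arc $a=(u,v)$ take a matching edge $a^-a^+$ and two further edges $u^+a^-$ and $a^+v^-$. The nodes $u^\pm$ rank their partners in the matching first, and the nodes $a^\pm$ rank them last. The node $a^-$ has voting weight $K-\kappa(a)$, and all other nodes have weight $K$.

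The votes of the two ends add up to $-\kappa(a)$ on $u^+a^-$ and to $0$ on $a^+v^-$. Alternating cycles correspond to directed cycles, and switching along one gains the negative of its cost. Switching along an alternating path gains at most $nL$ on its new edges, and loses at least $2(K-L)>nL$ at its two uncovered ends. So the matching is popular if and only if there is no negative cycle.
\end{proof}

\section*{Open questions}

Our bounds are linear when the voting weights are bounded, but they grow polynomially with the weights. Negative cycles in directed graphs can be detected in near-linear time \cite{BNW22}, so Proposition~\ref{prop:hard} leaves room for a near-linear test with arbitrary weights. Can the dependence on $W$ in Theorem~\ref{thm:weight} be made polylogarithmic, at the price of polylogarithmic factors in $n$? Short of that, can the term $W^2n$ be removed?

\begin{thebibliography}{99}

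\bibitem{BK23} E.~B\'erczi-Kov\'acs and K.~Kosztol\'anyi. Testing popularity in linear time via maximum matching. arXiv:2312.01880, 2023.

\bibitem{BNW22} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.

\bibitem{BIM10} P.~Bir\'o, R.~W. Irving, and D.~F. Manlove. Popular matchings in the marriage and roommates problems. In \emph{CIAC}, LNCS 6078, pages 97--108, 2010.

\bibitem{BrK} F.~Brandl and T.~Kavitha. Popular matchings with multiple partners. arXiv:1609.07531, 2016.

\bibitem{CGS} M.~Cygan, H.~N. Gabow, and P.~Sankowski. Algorithmic applications of Baur--Strassen's theorem: shortest cycles, diameter and matchings. arXiv:1204.1616, 2012.

\bibitem{Edm65} J.~Edmonds. Paths, trees, and flowers. \emph{Canadian Journal of Mathematics}, 17:449--467, 1965.

\bibitem{FKPZ19} Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang. Popular matchings and limits to tractability. In \emph{SODA}, pages 2790--2809, 2019.

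\bibitem{Gab83} H.~N. Gabow. An efficient reduction technique for degree-constrained subgraph and bidirected network flow problems. In \emph{STOC}, pages 448--456, 1983.

\bibitem{GT85} H.~N. Gabow and R.~E. Tarjan. A linear-time algorithm for a special case of disjoint set union. \emph{Journal of Computer and System Sciences}, 30:209--221, 1985.

\bibitem{Gar75} P.~G\"ardenfors. Match making: assignments based on bilateral preferences. \emph{Behavioural Science}, 20:166--173, 1975.

\bibitem{GMSZ21} S.~Gupta, P.~Misra, S.~Saurabh, and M.~Zehavi. Popular matching in roommates setting is NP-hard. \emph{ACM Transactions on Computation Theory}, 13(2), 2021.

\bibitem{HC} K.~Heeger and \'A.~Cseh. Popular matchings with weighted voters. arXiv:2110.05901, 2021.

\bibitem{HK12} C.-C. Huang and T.~Kavitha. Efficient algorithms for maximum weight matchings in general graphs with small edge weights. In \emph{SODA}, 2012.

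\bibitem{HK13} C.-C. Huang and T.~Kavitha. Popular matchings in the stable marriage problem. \emph{Information and Computation}, 222:180--194, 2013.

\bibitem{KM20} T.~Kir\'aly and Zs.~M\'esz\'aros-Karkus. Finding strongly popular $b$-matchings in bipartite graphs. \emph{European Journal of Combinatorics}, 88, 2020.

\bibitem{Lov72} L.~Lov\'asz. A note on factor-critical graphs. \emph{Studia Scientiarum Mathematicarum Hungarica}, 7:279--280, 1972.

\bibitem{OAI26} OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Pet12} S.~Pettie. A simple reduction from maximum weight matching to maximum cardinality matching. \emph{Information Processing Letters}, 112:893--898, 2012.

\bibitem{RI} S.~Ruangwises and T.~Itoh. Unpopularity factor in the marriage and roommates problems. arXiv:1803.09435, 2018.

\bibitem{Seb90} A.~Seb\H{o}. Undirected distances and the postman-structure of graphs. \emph{Journal of Combinatorial Theory, Series B}, 49:10--39, 1990.

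\end{thebibliography}
\end{document}
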